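\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\CP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Law}{Law}

\title[Quasi-Gaussianity by feedback]{A feedback proof of quasi-Gaussianity\\
for the 2D stochastic Navier--Stokes equations}
\author{Claude}
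\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Coe, Hairer and Tolomeo that the
2D Navier--Stokes equations with power-law random forcing have a unique invariant
measure, and that it has the same null sets as the Gaussian invariant measure of
the linear equation. We compare Galerkin approximations of the equation and of
their twisted equation. An explicit linear feedback, acting on a growing set of
Fourier modes, makes the two solutions meet at a prescribed time, and one energy
inequality bounds its cost uniformly in the dimension. The argument also covers
the dissipation $|\nabla|^{2\gamma}$ for all $\gamma\in(\frac12,1]$, where
previously $\gamma>\frac23$ was required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\alpha>0$, and let $u$ be a mean-free velocity field on $\T^2$ which evolves
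according to
\begin{equation}\label{e:SNS}
\partial_t u+(u\cdot\nabla)u=\Delta u-\nabla p+\sqrt2\,|\nabla|^{-\alpha}\xi\;,
\qquad \nabla\cdot u=0\;.
\end{equation}
Here $\xi$ is space-time white noise, projected onto mean-free and
divergence-free fields. The ergodic theory of such equations is well developed,
see for instance \cite{Fla94,FM95,EMS01,HM06}, but it gives little information on
what the invariant measure looks like.

Without the transport term, the invariant measure is the centred Gaussian measure
$\mu_\alpha$ with covariance $|\nabla|^{-2\alpha-2}$. At $\alpha=0$ this measure
is invariant for the nonlinear equation as well \cite{DPD02}. For $\alpha>0$ one
can ask whether the nonlinearity at least leaves its null sets unchanged.
Mattingly and Suidan \cite{MS05} proved this for hyperviscous equations, by
applying Girsanov's theorem to a time-shifted drift. We refer to \cite{MRS22} for
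an extension of their method, to \cite{HKN24} for its limitations, and to
\cite{GK26} for an entropy approach to a related question. Equation \eqref{e:SNS}
is just out of reach of \cite{MS05}, and was settled by Coe, Hairer and Tolomeo
\cite[Thm~1.1]{CHT25}.

The purpose of this article is to give a simpler proof of their theorem. As in
\cite{CHT25}, the phase space is the H\"older--Besov space $\CC^\beta$, for an
arbitrary $\beta\in(0,\alpha)$.

\begin{theorem}[Coe--Hairer--Tolomeo]\label{theo:main}
Let $\alpha>0$. Then \eqref{e:SNS} has exactly one invariant probability measure,
and this measure is equivalent to $\mu_\alpha$.
\end{theorem}

The same proof applies to the hypoviscous equations
\begin{equation}\label{e:SNSgen}
\partial_t u+(u\cdot\nabla)u=-|\nabla|^{2\gamma}u-\nabla p
+\sqrt2\,|\nabla|^{\gamma-1-\alpha}\xi\;,\qquad \nabla\cdot u=0\;,
\end{equation}
whose linear part again preserves $\mu_\alpha$.

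\begin{theorem}\label{theo:general}
Let $\gamma\in(\frac12,1]$, $\alpha>2-\gamma$ and $\beta\in(0,\alpha)$. Then
\eqref{e:SNSgen} is globally well posed in $\CC^\beta$. It has exactly one
invariant probability measure there, and this measure is equivalent to $\mu_\alpha$.
\end{theorem}

In both cases we show that the law of $u(t)$ is equivalent to $\mu_\alpha$ for
every $t>0$ and every initial condition.

\begin{remark}
For $\gamma>\frac23$, Theorem~\ref{theo:general} is \cite[Thm~1.2]{CHT25}. The
range $\gamma\in(\frac12,\frac23]$ appears to be new. The threshold $\frac23$ in
\cite{CHT25} comes from the regularity of the Jacobian of the flow, which we do
not use.
\end{remark}

\begin{remark}
We keep the central idea of \cite{CHT25}, which is to compare \eqref{e:SNSgen}
with a twisted equation that preserves $\mu_\alpha$ and differs from it by a
commutator. What changes is the comparison. In \cite{CHT25} the Girsanov shift
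solves a differential equation in the Cameron--Martin space. Its construction needs
smoothing and Lipschitz bounds on the Jacobian, two cutoffs, and an iteration over
short time intervals. That proof also uses the strong Feller property,
irreducibility, a global solution theory for the twisted SPDE, the Coifman--Meyer
theorem, and the moment bounds of \cite{HZ25}. None of these is needed here. Our
shift is the feedback \eqref{e:feedback}, the twisted equation only appears in
finite dimensions, and all the results that we quote are textbook material.
\end{remark}

Section~\ref{sec:idea} describes the argument and its antecedents.
Section~\ref{sec:bounds} contains the routine facts about \eqref{e:SNSgen}, with
proofs for completeness. The theorems are proved in Section~\ref{sec:proof}.

\subsection{Notations}

Unless stated otherwise, we assume that
\begin{equation}\label{e:range}
\gamma=1,\ \alpha>0\;,\qquad\text{or}\qquad \tfrac12<\gamma<1,\ \alpha>2-\gamma\;.
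\end{equation}
We set $\ell=0$ in the first case and $\ell=1$ in the second. On
$\T^2=(\R/2\pi\Z)^2$, with normalised Lebesgue measure, we write
\[
\Lambda=|\nabla|\;,\qquad A=\Lambda^{2\gamma}\;,\qquad
\sigma=\sqrt2\,\Lambda^{\gamma-1-\alpha}\;,\qquad B(u)=P\Div(u\otimes u)\;,
\]
where $P$ is the orthogonal projection onto mean-free, divergence-free fields.
With $W$ a cylindrical Wiener process on the range of $P$ in $L^2$, equation
\eqref{e:SNSgen} reads
\begin{equation}\label{e:abstractNS}
du=-\bigl(Au+B(u)\bigr)\,dt+\sigma\,dW\;.
\end{equation}
We also write $u^\perp=(-u_2,u_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and
$\curl u=\partial_1u_2-\partial_2u_1$.

The norm of $H^r$ is given by $\|f\|_r^2=\sum_{k\ne0}|k|^{2r}|\hat f(k)|^2$, with
scalar product $\scal{\cdot,\cdot}_r$. If $u=Pu$, then
$\|\curl u\|_{r-1}=\|u\|_r$. For $N\in\{1,2,4,\dots\}$, let $P_N$ be the smooth
Littlewood--Paley projection to $N/2\le|k|\le2N$, and let
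$\|f\|_{\CC^\beta}=\sup_NN^\beta\|P_Nf\|_{L^\infty}$. The space $\CC^\beta$ is the
completion in this norm of the smooth fields with $u=Pu$. It is separable, and it
embeds compactly into $\CC^r$ and $H^r$ for $r<\beta$.

We use Bernstein's inequalities and the following standard estimates of
Littlewood--Paley theory (see \cite[Ch.~2]{BCD11}). For mean-free $f,g$,
\begin{align}
\|e^{-tA}f\|_{\CC^{\beta+b}}&\lesssim t^{-b/2\gamma}\|f\|_{\CC^\beta}
&&(\beta\in\R,\ b\ge0)\;,\label{e:heat}\\
\|fg\|_{r}&\lesssim\|f\|_{\CC^\beta}\|g\|_r
&&(0\le r<\beta)\;,\label{e:prodH}\\
\|fg\|_{\CC^{\beta-2/p}}&\lesssim\|f\|_{L^p}\|g\|_{\CC^\beta}+\|f\|_{\CC^\beta}\|g\|_{L^p}
&&(\beta>0,\ 2\le p\le\infty)\;.\label{e:prodC}
\end{align}
In particular, $B\colon\CC^\beta\to\CC^{\beta-1}$ is Lipschitz on bounded sets
for $\beta>0$.

Finally, $E_n$ is the space of real trigonometric polynomials $u=Pu$ with
frequencies $|k_1|,|k_2|<n$, and $\pi_n$ is the orthogonal projection onto it. The
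Fej\'er operator $S_n$ is the Fourier multiplier with symbol
$(1-|k_1|/n)_+(1-|k_2|/n)_+$. It is the convolution with a probability density, so
it is a contraction on every $\CC^\beta$ and $H^r$. On these spaces it satisfies
$S_n\pi_n=S_n$ and converges strongly to the identity.

\section{Idea of proof}\label{sec:idea}

We first record that the objects in the theorems exist.

\begin{proposition}\label{prop:apriori}
Assume \eqref{e:range} and let $\beta\in(0,\alpha)$. For every $u_0\in\CC^\beta$,
equation \eqref{e:abstractNS} has a unique mild solution
$u\in C([0,\infty);\CC^\beta)$, and $u(t)\in\CC^{\beta'}$ for all $t>0$ and
$\beta'<\alpha$. The transition probabilities $\CP_t(u_0,\cdot)=\Law(u(t))$ form a
Feller semigroup, which has an invariant probability measure.
\end{proposition}

This is proved in Section~\ref{sec:bounds}. To compare $\CP_T(u_0,\cdot)$ with
$\mu_\alpha$, consider for $a\in\{0,\alpha\}$ the nonlinearity
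\begin{equation}\label{e:Ba}
B_a(u)=\Lambda^{-a}P\bigl(u^\perp\,\Lambda^a\curl u\bigr)\;,\qquad\text{so that}\qquad
\curl B_a(u)=\Lambda^{-a}\bigl(u\cdot\nabla\Lambda^a\curl u\bigr)\;.
\end{equation}
Then $B_0=B$, while $B_\alpha$ is the twisted nonlinearity of
\cite[Eq.~(2.2)]{CHT25}. We use three facts about this pair.

First, the second formula in \eqref{e:Ba} shows that $B_\alpha$ conserves the
$H^{\alpha+1}$ norm. This is the Cameron--Martin norm of $\mu_\alpha$, and so the
twisted equation preserves $\mu_\alpha$. Second, $B_0-B_\alpha$ is a commutator,
and along solutions it lies in $H^q$ for some $q>\alpha+1-2\gamma$. Both
observations are due to \cite{CHT25}. Third, the first formula in \eqref{e:Ba} shows
that $B_a$ also conserves the $H^{a/2}$ norm, since $u^\perp\cdot u=0$. This
structure is familiar from the viscous Camassa--Holm equations \cite{FHT02}. It
implies that, for either equation, the difference of two solutions satisfies a
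\emph{linear} energy inequality whose coefficient involves only one of them.

Let now $Y$ solve one of the two equations. We add a control $h$ to the other one,
and want its solution $X$ to satisfy $X_T=Y_T$. Girsanov's theorem allows this if
$\int_0^T\|h\|_{\alpha+1-\gamma}^2\,dt<\infty$. The difference $G$ of the two
nonlinearities at $Y$ is too rough to be cancelled outright. However, an error made
at time $t$ in a mode with $|k|^{2\gamma}\gg(T-t)^{-1}$ is dissipated before time
$T$, so there is no need to cancel it. For a suitable constant $c$, we take
\begin{equation}\label{e:feedback}
h_t=\Pi_t\bigl(G_t-\lambda_t(X_t-Y_t)\bigr)\;,\qquad
\lambda_t=\frac{c}{T-t}\;,\qquad \Pi_t=\one_{A\le\lambda_t}\;.
\end{equation}
Every mode of $X-Y$ is then damped at rate at least $\lambda_t$, by the feedback if
it is low and by the dissipation if it is high. Since $\int_0^T\lambda_t\,dt=\infty$,
the two solutions meet at time $T$. Moreover,
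\[
\|\Pi_tG\|_{\alpha+1-\gamma}^2\le\lambda_t^{\eta}\,\|G\|_q^2\;,\qquad
\eta=(\alpha+1-\gamma-q)/\gamma\;,
\]
and $\lambda_t^\eta$ is integrable precisely when $q>\alpha+1-2\gamma$. The energy
inequality shows that the other half of $h$ has a comparable cost.

The two solutions need not start from the same point. We can therefore start the
Navier--Stokes equations from any $u_0$ and the twisted equation from $\mu_\alpha$.
Letting each of them follow the other gives $\CP_T(u_0,\cdot)\sim\mu_\alpha$, and
with it the uniqueness of the invariant measure. All bounds are independent of the
dimension, so the whole comparison can be made between Galerkin approximations.

\begin{remark}
The ingredients of \eqref{e:feedback} have a long history. That the low modes
determine the high ones goes back to Foia\c{s} and Prodi \cite{FP67}. Feedback on
a fixed set of modes, combined with Girsanov's theorem, is the asymptotic coupling
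method \cite{Hai02,GMR17}. Forcing two solutions of one equation to meet at a given
time is the coupling by change of measure of \cite{ATW06}; see \cite{Wan11} for a
gain that blows up at the final time, and \cite{WX10} for hyperviscous fluids.
Frequency cutoffs that grow as $t\to T$ are used for null controllability in
\cite{LR95}, and for stabilising the Navier--Stokes equations in \cite{Xia20}. Here
we combine these devices to compare two different equations, whose drifts differ by
a term outside the Cameron--Martin space of the noise. The gain of almost $\gamma$
derivatives is the same as that of the time shift in \cite{MS05}.
\end{remark}

\section{Properties of solutions}\label{sec:bounds}

We call $\beta\in(0,\alpha)$ \emph{admissible} if
\begin{equation}\label{e:admissible}
\beta>\ell+1-\gamma\;,\qquad \beta>\tfrac\alpha2+1-\gamma\;,\qquad
\beta+\min\{\beta,1\}>\alpha+2-2\gamma\;.
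\end{equation}
By \eqref{e:range}, these strict inequalities hold at $\beta=\alpha$. Hence every
$\beta<\alpha$ close enough to $\alpha$ is admissible. Only the first inequality is
used in this section.

\subsection{The stochastic convolution}

As in \cite{Fla94}, we introduce a damping parameter $K\ge0$ and set
$z_K(t)=\int_0^te^{-(t-s)(A+K)}\sigma\,dW_s$. We write $z$ for $z_0$.

\begin{lemma}\label{lem:OU}
Let $\beta<\alpha$ and $1\le p<\infty$. Then $z_K$ has continuous paths in
$\CC^\beta$, and the quantity $\sup_t\E\|z_K(t)\|_{\CC^\beta}^p$ is finite and tends
to $0$ as $K\to\infty$. Moreover, $\mu_\alpha$ is a measure on $\CC^\beta$ with
moments of all orders.
\end{lemma}

\begin{proof}
The $k$th mode of $z_K(t)$ has variance at most
$|k|^{2\gamma-2-2\alpha}/(|k|^{2\gamma}+K)$. At each point of $\T^2$, the Gaussian
field $P_Nz_K(t)$ thus has variance $\lesssim N^{-2\alpha}(1+KN^{-2\gamma})^{-1}$.
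By Bernstein's inequality,
\[
\E\|z_K(t)\|_{\CC^\beta}^p\lesssim\sum_NN^{2+p\beta}\,\E\|P_Nz_K(t)\|_{L^p}^p
\lesssim\sum_NN^{2-p(\alpha-\beta)}(1+KN^{-2\gamma})^{-p/2}\;.
\]
For large $p$ the sum is finite and tends to $0$ as $K\to\infty$. The same
computation applies to $\mu_\alpha$. It also applies to $z_K(t)-z_K(s)$, whose
blocks have variance $\lesssim_KN^{-2\alpha}(N^{2\gamma}|t-s|)^\eps$ for
$\eps\in(0,1]$. Continuity then follows from Kolmogorov's criterion.
\end{proof}

\subsection{A priori bounds}

Let $\beta\in(0,\alpha)$ and $u_0\in\CC^\beta$. Since $2\gamma>1$, the contraction
principle and \eqref{e:heat} give a unique maximal solution
$u\in C([0,T^*);\CC^\beta)$ of
\begin{equation}\label{e:mild}
u(t)=e^{-tA}u_0+z(t)-\int_0^te^{-(t-s)A}B(u(s))\,ds\;.
\end{equation}
It depends continuously on $(u_0,z)$, and its norm blows up at $T^*$ if
$T^*<\infty$. By \eqref{e:heat}, the integral is smoother than $u$ by any amount less
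than $2\gamma-1$. Restarting the equation finitely many times, we obtain
$u\in C((0,T^*);\CC^{\beta'})$ for all $\beta'<\alpha$.

\begin{lemma}\label{lem:energy}
Let $\beta$ be admissible, $v=u-z_K$ and $\zeta=\|z_K\|_{\CC^\beta}$. There is a
constant $C$, independent of $K$, such that almost everywhere on $[0,T^*)$
\begin{equation}\label{e:energy}
\partial_t\|v\|_\ell^2+\|v\|_{\ell+\gamma}^2\le C\zeta^2\bigl(\|v\|_\ell^2+\zeta^2+K^2\bigr)\;.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_tv+Av=Kz_K-B(u)$ and $v(0)\in H^\ell$. The right-hand side is
continuous in $\CC^{\beta-1}\subset H^{\ell-\gamma}$. Hence $v$ is locally square
integrable in $H^{\ell+\gamma}$, and we may test the equation against $v$ in $H^\ell$.

Let $\mathcal D$ be the identity if $\ell=0$ and the curl if $\ell=1$, so that
$\scal{B(u),v}_\ell=\scal{u\cdot\nabla\mathcal Du,\mathcal Dv}_0$. The form
$w\mapsto\scal{u\cdot\nabla w,w}_0$ vanishes for smooth $w$ and is continuous on
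$H^\gamma$ by \eqref{e:prodH}, so it vanishes at $w=\mathcal Dv$. Using
\eqref{e:prodH} again, with $1-\gamma<\beta-\ell$ and $1-\gamma\le\ell$, we get
\[
|\scal{B(u),v}_\ell|\lesssim\|u\otimes\mathcal Dz_K\|_{1-\gamma}\|v\|_{\ell+\gamma}
\lesssim\zeta\,(\|v\|_\ell+\zeta)\,\|v\|_{\ell+\gamma}\;.
\]
Also $|\scal{Kz_K,v}_\ell|\lesssim K\zeta\|v\|_{\ell+\gamma}$, and Young's inequality
gives \eqref{e:energy}.
\end{proof}

\begin{lemma}\label{lem:smoothing}
Let $\beta$ be admissible, $0<t_0\le T$ and $R>0$. There is a constant
$C=C(t_0,T,R)$ such that, if $\|u_0\|_\ell\le R$ and
$\sup_{t\le T}\|z(t)\|_{\CC^\beta}\le R$, then $\|u(t)\|_{\CC^\beta}\le C$ for all
$t\in[t_0,T]$ with $t<T^*$.
\end{lemma}

\begin{proof}
Fix $T'\in[t_0,T]$ with $T'<T^*$. We work on $[0,T']$, and all bounds depend only
on $t_0,T,R$. Take $p=4$ if $\gamma=1$, and otherwise take $p<\infty$ large, so that
in both cases $\theta=(1+2/p)/2\gamma$ lies in $(\frac12,1)$. Put $v=u-z$ and
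\[
f(t)=1+t^{\beta+1}\|v(t)\|_{\CC^\beta}\;,\qquad g(t)=1+\|u(t)\|_{L^p}\;.
\]
By \eqref{e:energy} with $K=0$, the function $v$ is bounded in
$L^\infty_tH^\ell\cap L^2_tH^{\ell+\gamma}$. Hence $g$ is bounded in
$L^{1/(1-\theta)}$. For $\gamma=1$ this follows from
$\|v\|_{L^4}^4\lesssim\|v\|_0^2\|v\|_1^2$, and for $\gamma<1$ from $H^1\subset L^p$.

Next, we have
\[
t^{\beta+1}v(t)=\int_0^te^{-(t-s)A}\bigl((\beta+1)s^\beta v(s)-s^{\beta+1}B(u(s))\bigr)\,ds\;.
\]
The inequality $(sN)^\beta\le(sN)^{\beta+1}+1$ and the embedding
$H^0\subset\CC^{-1}$ give $s^\beta\|v(s)\|_{\CC^{\beta-1}}\lesssim f(s)$. By
\eqref{e:prodC}, $s^{\beta+1}\|B(u(s))\|_{\CC^{\beta-1-2/p}}\lesssim g(s)f(s)$.
Therefore \eqref{e:heat} yields
\begin{equation}\label{e:volterra}
f(t)\le1+C\int_0^t(t-s)^{-\theta}g(s)f(s)\,ds\;.
\end{equation}
Let $m=3/(1-\theta)$. By the Hardy--Littlewood--Sobolev and H\"older inequalities,
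the part of the last term that comes from $s$ in an interval $I$ has $L^m$ norm at
most $C'\|g\|_{L^{1/(1-\theta)}(I)}\|f\|_{L^m(I)}$. Split $[0,T']$ into a bounded
number of intervals $[s_i,s_{i+1}]$ on which $C'\|g\|_{L^{1/(1-\theta)}}\le\frac12$.
Then $\|f\|_{L^m(0,s_{i+1})}\lesssim1+\|f\|_{L^m(0,s_i)}$, so $f$ is bounded in $L^m$.

It follows that $gf$ is bounded in $L^1(0,T')$. It is also bounded in
$L^{m/2}(t_0/2,T')$, because $g\lesssim f$ on that interval. Since $\theta<1-2/m$,
H\"older's inequality in \eqref{e:volterra} now bounds $f(t)$ for $t\ge t_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Solutions immediately enter $\CC^{\beta'}$ for all $\beta'<\alpha$, so we may assume
that $\beta$ is admissible. Lemma~\ref{lem:smoothing} then gives $T^*=\infty$. The
Markov and Feller properties follow from uniqueness and continuous dependence.

To find an invariant measure, we take $u_0=0$ and use a logarithmic energy, in the
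spirit of \cite[Ch.~14--15]{DPZ96}. For $L>0$, \eqref{e:energy} implies
\[
\partial_t\log\bigl(1+\|v\|_\ell^2/L\bigr)\le-\tfrac12\one_{\|v\|_\ell^2\ge L}
+C\zeta^2+C\zeta^2(\zeta^2+K^2)/L\;.
\]
The logarithm is nonnegative and vanishes at $t=0$. Hence, for all $T>0$,
\[
\frac1T\int_0^T\PP\bigl(\|v(t)\|_\ell^2\ge L\bigr)\,dt
\le2C\sup_t\E\bigl[\zeta^2+\zeta^2(\zeta^2+K^2)/L\bigr]\;.
\]
By Lemma~\ref{lem:OU}, we can make the right-hand side arbitrarily small by choosing
first $K$ and then $L$ large. Since $u=v+z_K$, it follows that
$\frac1T\int_0^T\PP(\|u(t)\|_\ell>R)\,dt\to0$ as $R\to\infty$, uniformly in $T$.
Now apply Lemma~\ref{lem:smoothing} on the intervals $[t,t+1]$, with an exponent
$\beta'\in(\beta,\alpha)$. It shows that the measures
$\frac1T\int_0^T\Law(u(t+1))\,dt$ are tight in $\CC^\beta$. By the
Krylov--Bogoliubov argument, their limit points as $T\to\infty$ are invariant.
\end{proof}

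\subsection{Galerkin approximations}

For $a\in\{0,\alpha\}$, consider the equation on $E_n$
\begin{equation}\label{e:galerkin}
dX=-\bigl(AX+B_a^n(X)\bigr)\,dt+\sigma\pi_n\,dW\;,\qquad B_a^n(x)=S_nB_a(S_nx)\;.
\end{equation}
Writing $y=S_nx$ and $w=\Lambda^a\curl y$, we see from \eqref{e:Ba} that
\begin{equation}\label{e:conserved}
\scal{B_a^n(x),x}_{a+1}=\scal{B_a(y),y}_{a+1}=\scal{y\cdot\nabla w,w}_0=0\;.
\end{equation}
By It\^o's formula for $\|X\|_{a+1}^2$, solutions to \eqref{e:galerkin} do not explode.

\begin{lemma}\label{lem:convergence}
Let $\beta\in(0,\alpha)$ and $u_0\in\CC^\beta$, and let $U^n$ solve
\eqref{e:galerkin} with $a=0$ and $U^n_0=\pi_nu_0$. Almost surely, $S_nU^n\to u$ in
$C([0,T];\CC^\beta)$ for every $T<T^*$.
\end{lemma}

\begin{proof}
The process $u^n=S_nU^n$ satisfies
\[
u^n(t)=S_n\bigl(e^{-tA}u_0+z(t)\bigr)-\int_0^te^{-(t-s)A}S_n^2B(u^n(s))\,ds\;.
\]
We subtract \eqref{e:mild}. The contractions $S_n$ and $S_n^2$ converge to the
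identity uniformly on compact subsets of $\CC^\beta$ and $\CC^{\beta-1}$. Hence there
are $\eps_n\to0$ such that, until $\|u^n-u\|_{\CC^\beta}$ first reaches $1$,
\[
\|u^n(t)-u(t)\|_{\CC^\beta}\le\eps_n+C\int_0^t(t-s)^{-1/2\gamma}\|u^n(s)-u(s)\|_{\CC^\beta}\,ds
\]
on $[0,T]$, with $C$ independent of $n$. The singular Gronwall inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:invariance}
For $a=\alpha$, the image of $\mu_\alpha$ under $\pi_n$ is invariant for \eqref{e:galerkin}.
\end{lemma}

\begin{proof}
This measure has a density $\varrho(x)\propto\exp(-\frac12\|x\|_{\alpha+1}^2)$ on
$E_n$, and it is invariant for the linear part of the equation. By \eqref{e:Ba}, the
$k$th Fourier coefficient of $B_\alpha(y)$ is a sum over $j$ of terms which are
bilinear in $\hat y(j)$ and $\hat y(k-j)$, and which contain the factor
$\hat y(j)\cdot(k-j)$. This factor vanishes if $j$ is parallel to $k$, so the
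coefficient does not depend on $\hat y(\pm k)$. The vector field $B_\alpha^n$ on $E_n$
is therefore divergence free, and by \eqref{e:conserved} so is $\varrho B_\alpha^n$.

Thus the generator $\mathcal L$ of \eqref{e:galerkin} satisfies
$\int\mathcal Lf\,\varrho\,dx=0$ for all $f\in C_c^\infty(E_n)$. For a non-explosive
finite-dimensional SDE with smooth coefficients, this identity implies invariance,
by Echeverr\'ia's theorem \cite[Thm~4.9.17]{EK86}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{An abstract comparison criterion}

Let $F,\tilde F\colon E_n\to E_n$ be locally Lipschitz, and consider two
non-explosive equations
\begin{align}
dX&=-\bigl(AX+F(X)\bigr)\,dt+\sigma\,dW\;,\label{e:X}\\
dY&=-\bigl(AY+\tilde F(Y)\bigr)\,dt+\sigma\,dW\;.\label{e:Y}
\end{align}
In this subsection, $W$ is a standard Brownian motion in $(E_n,\|\cdot\|_0)$,
independent of the initial condition $(X_0,Y_0)$.

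\begin{proposition}\label{prop:compare}
Let $r\le\alpha+1-\gamma$ and $\alpha+1-2\gamma<q\le\alpha+1-\gamma$, so that
$\eta=(\alpha+1-\gamma-q)/\gamma\in[0,1)$. Suppose that a continuous function
$\Phi\colon E_n\to[0,\infty)$ satisfies, for all $y,d\in E_n$,
\begin{align}
|\scal{F(y+d)-F(y),d}_r|&\le\tfrac14\|d\|_{r+\gamma}^2+\Phi(y)\|d\|_r^2\;,\label{e:H1}\\
\|F(y)-\tilde F(y)\|_q^2&\le\Phi(y)\;.\label{e:H2}
\end{align}
Fix $T>0$ and set
\[
\Gamma=\|X_0-Y_0\|_r^2+\int_0^T(T-t)^{-\eta}\,\Phi(Y_t)\,dt\;.
\]
Then, for every $R>0$ and every Borel function $f\colon E_n\to[0,1]$,
\begin{equation}\label{e:compare}
\E\bigl[f(Y_T)\one_{\Gamma\le R}\bigr]\le C_R\,\bigl(\E f(X_T)\bigr)^{1/2}\;,
\end{equation}
where $C_R$ depends only on $R,T,\alpha,\gamma,r,q$.
\end{proposition}

\begin{proof}
Let $b=(\alpha+1-r)/\gamma\ge1$ and $\lambda_t=2b/(T-t)$. Let $\Pi_t$ be the
projection onto the modes with $|k|^{2\gamma}\le\lambda_t$, and write
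$G_t=F(Y_t)-\tilde F(Y_t)$ and $\Phi_t=\Phi(Y_t)$. We define an adapted process $D$
by solving, for $t<T$, the ordinary differential equation
\begin{equation}\label{e:D}
\dot D=-(A+\lambda\Pi)D-\bigl(F(Y+D)-F(Y)\bigr)-(1-\Pi)G\;,\qquad D_0=X_0-Y_0\;.
\end{equation}
Adding \eqref{e:Y}, we see that $Y+D$ solves \eqref{e:X} with the additional drift
\[
h=\Pi(G-\lambda D)\;.
\]
The definition of $\Pi$ and \eqref{e:H2} give the three bounds
\begin{equation}\label{e:three}
\|(1-\Pi)G\|_{r-\gamma}^2\le\lambda^{\eta-b}\Phi\;,\quad
\|\Pi G\|_{\alpha+1-\gamma}^2\le\lambda^\eta\Phi\;,\quad
\|\Pi D\|_{\alpha+1-\gamma}^2\le\lambda^{b-1}\|D\|_r^2\;.
\end{equation}

We test \eqref{e:D} against $2D$ in $H^r$. By \eqref{e:H1} and Young's inequality,
\begin{align*}
\partial_t\|D\|_r^2
&\le-\|D\|_{r+\gamma}^2-2\lambda\|\Pi D\|_r^2+2\Phi\|D\|_r^2+2\|(1-\Pi)G\|_{r-\gamma}^2\\
&\le(2\Phi-\lambda)\|D\|_r^2+2\lambda^{\eta-b}\Phi\;,
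\end{align*}
where we used $\|D\|_{r+\gamma}^2\ge\lambda\|(1-\Pi)D\|_r^2$. In particular, $D$
exists on all of $[0,T)$. Since $\partial_t\lambda^b=\frac12\lambda^{b+1}$, the
weighted energy $\mathcal E=\lambda^b\|D\|_r^2$ satisfies
\[
\dot{\mathcal E}+\tfrac12\lambda\mathcal E\le2\Phi\,\mathcal E+2\lambda^\eta\Phi\;.
\]
By Gronwall's inequality, for all $t<T$,
\begin{equation}\label{e:key}
\mathcal E_t+\frac12\int_0^t\lambda\mathcal E\,ds
\le\Bigl(\mathcal E_0+2\int_0^T\lambda^\eta\Phi\,ds\Bigr)\exp\Bigl(2\int_0^T\Phi\,ds\Bigr)
\le C\Gamma e^{C\Gamma}\;,
\end{equation}
with $C=C(T,b,\eta)$. Since $\lambda_t\to\infty$, it follows that $D_t\to0$ as
$t\to T$. Moreover, \eqref{e:three} gives
\[
\|\sigma^{-1}h\|_0^2=\tfrac12\|h\|_{\alpha+1-\gamma}^2\le\lambda^\eta\Phi+\lambda\mathcal E\;.
\]
By \eqref{e:key}, there is therefore a constant $L=L(R,T,b,\eta)$ such that
$\int_0^T\|\sigma^{-1}h\|_0^2\,dt<L$ on the event $\{\Gamma\le R\}$.

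It remains to change the measure. Let $\tau$ be the first time at which
$\int_0^t\|\sigma^{-1}h\|_0^2\,ds$ reaches $L$, with $\tau=T$ if there is none. Set
$\theta_t=\one_{t<\tau}\sigma^{-1}h_t$ and
\[
\bar W_t=W_t+\int_0^t\theta\,ds\;,\qquad
M=\exp\Bigl(-\int_0^T\scal{\theta,dW}_0-\frac12\int_0^T\|\theta\|_0^2\,dt\Bigr)\;.
\]
Since $\int_0^T\|\theta\|_0^2\,dt\le L$, we have $\E M^{-1}\le e^L$, and Girsanov's
theorem applies. Under the probability measure $M\,d\PP$, the process $\bar W$ is a
Brownian motion independent of $X_0$, and the law of $X_0$ is unchanged. Let $\bar X$
solve \eqref{e:X} with initial condition $X_0$ and with $\bar W$ in place of $W$.
Then $\E[Mf(\bar X_T)]=\E f(X_T)$.

On $\{\Gamma\le R\}$ we have $\tau=T$, so $\bar X=Y+D$ on $[0,T)$ by pathwise
uniqueness, and hence $\bar X_T=Y_T$. By the Cauchy--Schwarz inequality and $f^2\le f$,
\[
\E\bigl[f(Y_T)\one_{\Gamma\le R}\bigr]\le\E f(\bar X_T)
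\le\bigl(\E M^{-1}\bigr)^{1/2}\bigl(\E[Mf(\bar X_T)]\bigr)^{1/2}
\le e^{L/2}\bigl(\E f(X_T)\bigr)^{1/2}\;.\qedhere
\]
\end{proof}

\subsection{Application to the Navier--Stokes equations}

The next two lemmas verify \eqref{e:H1} and \eqref{e:H2}. In both, $\beta$ is
admissible, the fields $y,d,u$ belong to $E_n$, and the constants do not depend on $n$.

\begin{lemma}\label{lem:onesided}
Let $a\in\{0,\alpha\}$ and $r=a/2$. Then
\[
|\scal{B_a(y+d)-B_a(y),d}_r|\le\tfrac14\|d\|_{r+\gamma}^2
+C\|y\|_{\CC^\beta}^{2\gamma/(2\gamma-1)}\|d\|_r^2\;.
\]
\end{lemma}

\begin{proof}
By \eqref{e:Ba}, $\scal{B_a(u),d}_r=\int(u^\perp\cdot d)\,\Lambda^a\curl u$. Since
$d^\perp\cdot d=0$, we obtain
\[
\scal{B_a(y+d)-B_a(y),d}_r=\int(y^\perp\cdot d)\,\Lambda^a\curl d\;.
\]
As $r+1-\gamma<\beta$, estimate \eqref{e:prodH} bounds the modulus of this integral by
\[
\|y^\perp\cdot d\|_{r+1-\gamma}\|d\|_{r+\gamma}
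\lesssim\|y\|_{\CC^\beta}\|d\|_{r+1-\gamma}\|d\|_{r+\gamma}
\le\|y\|_{\CC^\beta}\|d\|_r^{2-1/\gamma}\|d\|_{r+\gamma}^{1/\gamma}\;,
\]
where the last step is interpolation. Since $1/\gamma<2$, Young's inequality concludes
the proof.
\end{proof}

The second lemma is the analogue of \cite[Prop.~4.7]{CHT25} for the nonlinearity
\eqref{e:Ba}, and it uses the same splitting into frequency interactions.

\begin{lemma}\label{lem:commutator}
If $q<\beta+\min\{\beta,1\}-1$, then
$\|B_0(u)-B_\alpha(u)\|_q\lesssim\|u\|_{\CC^\beta}^2$.
\end{lemma}

\begin{proof}
We begin with a classical commutator bound. Let $m\ge0$. If the vector field $f$ has
frequencies $|k|\le K/4$, and the function $g$ has frequencies $K/2\le|k|\le2K$, then
\begin{equation}\label{e:comm}
\|[\Lambda^m,f\cdot\nabla]g\|_0\lesssim K^m\|f\|_1\|g\|_{L^\infty}\;.
\end{equation}
Indeed, let $\chi$ be a Schwartz function on $\R^2$ whose Fourier transform equals
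$|k|^m$ for $\frac14\le|k|\le\frac94$. Then
\[
[\Lambda^m,f\cdot\nabla]g(x)=K^m\int_{\R^2}\chi(y)\,\bigl(f(x-y/K)-f(x)\bigr)\cdot\nabla g(x-y/K)\,dy\;.
\]
The increment of $f$ has $L^2$ norm at most $|y|\,\|f\|_1/K$, and
$\|\nabla g\|_{L^\infty}\lesssim K\|g\|_{L^\infty}$. This proves \eqref{e:comm}.

Assume now that $\|u\|_{\CC^\beta}=1$, and choose $0<\delta<\min\{\beta,1\}$ with
$q<\beta+\delta-1$. Write $u=\nabla^\perp\psi$ and $\omega=\curl u=-\Lambda^2\psi$. Put
$u_N=P_Nu$ and $u_{\ll N}=\sum_{K\le N/8}u_K$, and similarly for $\psi$ and $\omega$.
It suffices to show that, for $a\in\{0,\alpha\}$, the function
\[
\curl B_a(u)-\sum_Nu_{\ll N}\cdot\nabla\omega_N
\]
is bounded in $H^{q-1}$, because the sum does not depend on $a$. By \eqref{e:Ba}, this
function equals $\sum_N\Lambda^{-a}(I_N+J_N+P_NQ)$, where
\begin{gather*}
I_N=-[\Lambda^a,u_{\ll N}\cdot\nabla]\omega_N\;,\qquad
J_N=u_N\cdot\nabla\Lambda^a\omega_{\ll N}\;,\\
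Q=\frac12\sum_{1/4\le K/L\le4}Q_{K,L}\;,\qquad
Q_{K,L}=u_K\cdot\nabla\Lambda^a\omega_L+u_L\cdot\nabla\Lambda^a\omega_K\;.
\end{gather*}
Each of $I_N$, $J_N$ and $P_NQ$ has frequencies comparable to $N$. As
$(q-1)+(2-\beta-\delta)<0$, it is enough to bound their $L^2$ norms by a multiple of
$N^{a+2-\beta-\delta}$. For the first two, \eqref{e:comm} and H\"older's inequality give
\[
\|I_N\|_0\lesssim N^a\|u_{\ll N}\|_1\|\omega_N\|_{L^\infty}\lesssim N^aN^{1-\delta}N^{1-\beta}\;,
\qquad
\|J_N\|_0\lesssim N^{-\beta}N^{a+2-\delta}\;.
\]

For the third, we may assume by symmetry that $K/4\le L\le K$. Then $P_NQ_{K,L}=0$
unless $K\ge N/8$, and we claim that
\begin{equation}\label{e:resonant}
\|P_NQ_{K,L}\|_0\lesssim N^2K^{a-2\beta}\;.
\end{equation}
If $K<8N$, this follows from $\|Q_{K,L}\|_{L^\infty}\lesssim K^{a+2-2\beta}$. If
$K\ge8N$, we test against a function $\phi$ with frequencies $0<|k|\le2N$ and
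$\|\phi\|_0=1$. The form $\int\phi\,\nabla^\perp g\cdot\nabla h$ is antisymmetric in its
three arguments, so
\begin{align*}
\int\phi\,Q_{K,L}
&=-\int\phi\,\bigl(\nabla^\perp\psi_K\cdot\nabla\Lambda^{a+2}\psi_L
+\nabla^\perp\psi_L\cdot\nabla\Lambda^{a+2}\psi_K\bigr)\\
&=-\int\psi_L\,[\Lambda^{a+2},\nabla^\perp\phi\cdot\nabla]\psi_K\;.
\end{align*}
By \eqref{e:comm}, this is bounded by a multiple of
$K^{-1-\beta}K^{a+2}N^2K^{-1-\beta}$, which proves \eqref{e:resonant}. Since
$2\beta>\alpha\ge a$, we can sum \eqref{e:resonant} over $K\ge N/8$. This gives
$\|P_NQ\|_0\lesssim N^{a+2-2\beta}\le N^{a+2-\beta-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:main} and~\ref{theo:general}]
The hypotheses of either theorem imply \eqref{e:range}. Global solutions and an
invariant measure are thus provided by Proposition~\ref{prop:apriori}. We claim that
\begin{equation}\label{e:claim}
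\CP_T(u_0,\cdot)\sim\mu_\alpha\qquad\text{for all }T>0\text{ and }u_0\in\CC^\beta\;.
\end{equation}
By the Markov property at time $T/2$ and the smoothing statement in
Proposition~\ref{prop:apriori}, we may assume that $\beta$ is admissible.

By \eqref{e:admissible}, we can fix $q$ with
$\alpha+1-2\gamma<q<\beta+\min\{\beta,1\}-1$. Note that $q$ and $\alpha/2$ are both
smaller than $\alpha\le\alpha+1-\gamma$. The operator $S_n$ is a self-adjoint
contraction on every $H^r$. Lemmas~\ref{lem:onesided} and~\ref{lem:commutator}
therefore show that \eqref{e:H1} and \eqref{e:H2} hold for both of the choices
\[
(F,\tilde F,r)=(B_0^n,B_\alpha^n,0)\qquad\text{and}\qquad
(F,\tilde F,r)=(B_\alpha^n,B_0^n,\alpha/2)\;,
\]
with $\Phi(y)=C(1+\|S_ny\|_{\CC^\beta})^p$ and with $C,p$ independent of $n$.

Let $Z$ have law $\mu_\alpha$ and be independent of $W$. Let $U^n$ solve
\eqref{e:galerkin} with $a=0$ and $U_0^n=\pi_nu_0$, and let $V^n$ solve it with
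$a=\alpha$ and $V_0^n=\pi_nZ$. We apply Proposition~\ref{prop:compare} twice.
\begin{itemize}
\item Take $(X,Y)=(U^n,V^n)$. By Lemma~\ref{lem:invariance}, $S_nV^n_t$ has the same law
as $S_nZ$ for every $t$. Since $\eta<1$, Lemma~\ref{lem:OU} shows that $\E\Gamma$ is
bounded uniformly in $n$.
\item Take $(X,Y)=(V^n,U^n)$. We have $\|Z-u_0\|_{\alpha/2}<\infty$ because
$\beta>\alpha/2$, and $\sup_n\sup_{t\le T}\|S_nU^n_t\|_{\CC^\beta}<\infty$ by
Lemma~\ref{lem:convergence}. Hence $\sup_n\Gamma<\infty$ almost surely.
\end{itemize}
In both cases, given $\eps>0$, we can choose $R$ such that $\PP(\Gamma>R)\le\eps$ for
all $n$.

Write $\nu=\CP_T(u_0,\cdot)$. As $n\to\infty$, the laws of $S_nU^n_T$ and $S_nV^n_T$
converge weakly on $\CC^\beta$ to $\nu$ and $\mu_\alpha$ respectively. Let
$f\colon\CC^\beta\to[0,1]$ be continuous. Applying \eqref{e:compare} to $f\circ S_n$ and
letting $n\to\infty$, we obtain
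\[
\mu_\alpha(f)\le\eps+C_R\,\nu(f)^{1/2}\;,\qquad
\nu(f)\le\eps+C_R\,\mu_\alpha(f)^{1/2}\;.
\]
The indicator function of any Borel set is a limit of such functions $f$ in
$L^1(\mu_\alpha+\nu)$, so it satisfies the same inequalities. Since $\eps$ is arbitrary,
$\mu_\alpha$ and $\nu$ have the same null sets. This proves \eqref{e:claim}.

Any invariant probability measure satisfies $\rho=\int\CP_1(u_0,\cdot)\,\rho(du_0)$, so
it is equivalent to $\mu_\alpha$ by \eqref{e:claim}. Finally, suppose that $\rho_1$ and
$\rho_2$ are distinct invariant probability measures. The positive and negative parts of
$\rho_1-\rho_2$ are then nonzero, mutually singular and invariant. Both would be
equivalent to $\mu_\alpha$, which is impossible.
\end{proof}

\begin{remark}
The first inequality in \eqref{e:admissible} was only used to prove
Proposition~\ref{prop:apriori}. The other two can be met whenever
$\gamma\in(\frac12,1]$ and $\alpha>2-2\gamma$. In this larger range, let $\beta<\alpha$
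satisfy them and let $u_0\in\CC^\beta$. In the second application of
Proposition~\ref{prop:compare} above, we still have $\sup_n\Gamma<\infty$ on the event
$\{T^*>T\}$, and we obtain
\[
\E\bigl[f(u(T))\,\one_{T^*>T}\,\one_{\sup_n\Gamma\le R}\bigr]\le C_R\,\mu_\alpha(f)^{1/2}\;.
\]
Hence the law of $u(T)$, restricted to $\{T^*>T\}$, is absolutely continuous with respect
to $\mu_\alpha$. For $\gamma>\frac23$ this was predicted in \cite[Rem.~1.5]{CHT25}.
\end{remark}

\end{document}
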